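\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\renewcommand\d{\partial}
\renewcommand\a{\alpha}
\renewcommand\l{\lambda}
\newcommand\e{\varepsilon}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cI{\mathcal I}
\newcommand\cX{\mathcal X}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ass}[defi]{Assumption}

\begin{document}
\title[The onset of instability by duality]{A duality proof of the onset of instability in first-order systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
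Lerner, Nguyen and Texier proved that a quasi-linear first-order system is Hadamard unstable if hyperbolicity fails at the initial time, or is lost immediately afterwards in one of two ways. We give a short proof of their main theorem, under a weaker assumption. The perturbation is tested against a compactly supported wave packet that almost solves the transposed linearized equation. The packet is obtained by integrating an ordinary differential equation finitely many times. No pseudo-differential operators and no Airy asymptotics are needed. The argument uses only the first-order jet of the principal symbol at one point, and requires nothing of the eigenvalues that do not take part in the transition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the Cauchy problem for systems
\begin{equation}\label{system}
\d_t u+\sum_{1\le j\le d}A_j(t,x,u)\d_{x_j}u=F(t,x,u),
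\end{equation}
with $t\ge0$, $x\in\R^d$ and $u(t,x)\in\R^N$. The matrices $A_j$ and the source $F$ are real and smooth. Our purpose is to give an elementary and self-contained proof of the instability theorem of N.~Lerner, T.~Nguyen and B.~Texier \cite[Theorem 2.2]{LNT}.

We first review earlier work, then state three concrete instability results, Theorems \ref{th:0}, \ref{th:1/2} and \ref{th:1}. The general result, Theorem \ref{th:main}, is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\subsection{Hyperbolicity and well-posedness}\label{sec:hist}

For linear systems, P.~Lax \cite{La} and S.~Mizohata \cite{Mi} showed that $C^\infty$ well-posedness forces the principal symbol to have a real spectrum. V.~Ivrii and V.~Petkov \cite{IP} simplified and extended the argument; see also L.~H\"ormander \cite{H}. For nonlinear systems, S.~Wakabayashi \cite{W} obtained the same conclusion from stability under perturbations of both the datum and the source. G.~M\'etivier \cite{Me} needed to perturb only the datum. For analytic systems, he followed highly oscillating exact solutions over a time logarithmically longer than their wavelength.

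Symbols that are hyperbolic at $t=0$ but not afterwards were studied by N.~Lerner, Y.~Morimoto and C.-J.~Xu \cite{LMX} for complex scalar equations, and in \cite{LNT} for systems. The proof in \cite{LNT} conjugates and microlocalizes the equation, then represents the solution with Texier's approximation of pseudo-differential flows \cite{T}. Two other methods have been applied to such problems. B.~Morisse \cite{Mo1,Mo2} uses majorant series to prove instability in Gevrey spaces for analytic systems. K.~Ndoumajoud and B.~Texier \cite{NT} use para-differential calculus to prove non-existence of Sobolev solutions, in the elliptic case and for a semi-simple transition. These results have different hypotheses and conclusions, and we know of no other proof of the general theorem of \cite{LNT}.

Our proof borrows the following ideas. Anisotropic dilations and asymptotic solutions of the transposed equation are the classical tools of \cite{IP,H}. Testing a hypothetical nonlinear solution against a wave packet is the duality method of I.-J.~Jeong and S.-J.~Oh, see \cite{JO}. The logarithmic amplification comes from \cite{Me}. From \cite{LNT} we take the time scales, the weight $\e^{1/3}$ attached to a Jordan block, and the use of the assumed H\"older estimate to bound the quadratic terms. What we add is the observation that, on a sufficiently narrow packet, a constant change of basis and a linear phase can replace all the microlocal reductions.

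\subsection{Hadamard instability}

Let $U\subset\R^d$ be open and let $\phi$ be a solution of \eqref{system} on $[0,T_0]\times U$. As in \cite{LNT}, $\phi$ belongs to $C^\infty([0,T_0],H^{s_1}(U))$, with $s_1$ large in terms of the parameters below. We write the proofs for smooth $\phi$, and count derivatives in Remark \ref{rem:reg}. The principal symbol and its characteristic polynomial are
$$A(t,x,\xi)=\sum_j\xi_jA^\phi_j(t,x),\qquad P(t,x,\xi,\l)=\det\big(\l-A(t,x,\xi)\big),$$
where $A_j^\phi(t,x)=A_j(t,x,\phi(t,x))$. Scalars are identified with multiples of $\Id$. The notion of ill-posedness is that of \cite[Definition 1.1]{LNT}.

\begin{defi}\label{def:ill}
System \eqref{system} is \emph{ill-posed near $\phi$} if some $x_0\in U$ has the following property. Let $m\in\R$, $\a\in(1/2,1]$, $T\in(0,T_0]$, and $\delta>0$ with $B(x_0,\delta)\subset U$. Then one cannot find a constant $C$ and a neighborhood of $\phi(0)$ in $H^m(U)$ in which every $u_0$ is the datum of a solution $u\in L^\infty([0,T],W^{1,\infty}(B(x_0,\delta)))$ with
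\begin{equation}\label{stab}
\sup_{0\le t\le T}\|u(t)-\phi(t)\|_{W^{1,\infty}(B(x_0,\delta))}\le C\|u_0-\phi(0)\|_{H^m(U)}^\a .
\end{equation}
\end{defi}

\subsection{Three defects of hyperbolicity}

Throughout, $x_0\in U$, $\xi_0\in\R^d\setminus\{0\}$ and $z_0=(0,x_0,\xi_0)$.

\begin{theo}[Initial ellipticity]\label{th:0}
If $A(z_0)$ has a non-real eigenvalue, then \eqref{system} is ill-posed near $\phi$.
\end{theo}

\begin{theo}[Non semi-simple transition]\label{th:1/2}
If $\l_0\in\R$ and
$$P=\d_\l P=0,\qquad \d_\l^2P\,\d_tP>0\qquad\text{at }(z_0,\l_0),$$
then \eqref{system} is ill-posed near $\phi$.
\end{theo}

\begin{theo}[Semi-simple transition]\label{th:1}
Let $\l_0$ be a real eigenvalue of $A(z_0)$ of multiplicity two, which persists as a double, semi-simple eigenvalue of $A(0,x_0,\xi)$ for $\xi$ near $\xi_0$. If
$$(\d^2_{t\l}P)^2<\d_t^2P\,\d_\l^2P\qquad\text{at }(z_0,\l_0),$$
then \eqref{system} is ill-posed near $\phi$.
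\end{theo}

These statements contain Theorems 1.2, 1.3 and 1.6 of \cite{LNT}, and so apply to the Burgers, Van der Waals and Klein-Gordon-Zakharov examples given there. In the last two theorems, \cite{LNT} also requires the other eigenvalues of $A(z_0)$ to be simple. Here they are arbitrary.

\section{Main assumption and result}\label{sec:main}

\subsection{Growth of the symbolic flow}

We recall the setting of \cite[Section 2.1]{LNT}. Let $\ell\in\{0,1/2,1\}$ and $h=1/(1+\ell)$. Let $\zeta=1/3$ if $\ell=1/2$, and $\zeta=0$ otherwise. The notation $a\lesssim b$ means $a\le C|\ln\e|^Cb$ for small $\e>0$.

Near $z_0$, let $\mu(t,x,\xi)$ be smooth and real, and let $Q(t,x,\xi)\in\C^{N\times N}$ be smooth and invertible. Set $\tilde A=Q(A-\mu)Q^{-1}$ and
$$A_\star(\e,t,x,\xi)=\tilde A\big(\e^ht,\ x_0+\e^{1-h}x_\star(\e^ht),\ \xi_\star(\e^ht)\big),$$
where $(x_\star,\xi_\star)$ starts from $(x,\xi)$ at time $0$ and solves
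\begin{equation}\label{bichar}
\d_t(x_\star,\xi_\star)=\kappa\,\big(-\d_\xi\mu,\ \e^{1-h}\d_x\mu\big)(t,x_0+\e^{1-h}x_\star,\xi_\star).
\end{equation}
The equations displayed in \cite{LNT} have $\kappa=1$. The value $\kappa=-\e^{h-1}$ gives the Hamiltonian flow of $\mu$ in the original variables. We allow either value.

We need the symbolic flow along one curve only. Let $S$ solve
$$\d_tS+i\e^{h-1}A_\star(\e,t,0,\xi_0)S=0,\qquad S(0)=\Id .$$

\begin{ass}\label{ass:main}
For some $z_0,\ell,Q,\mu$ as above, the following two conditions hold.

{\rm(i)} If $\ell=1$, then at $(t,x,\xi)=(0,0,\xi_0)$,
$$|A_\star|+|\nabla_\xi A_\star|\lesssim\e^{1/2}.$$
If $\ell=1/2$, the coordinates of $\C^N$ split into two groups such that the corresponding blocks satisfy, at the same point,
$$|A_\star^{11}|+|A_\star^{22}|\lesssim\e^{1/3},\qquad |A_\star^{21}|+|\nabla_{x,\xi}A_\star^{21}|\lesssim\e^{2/3}.$$

{\rm(ii)} For some $\gamma>0$ and $T_\star>0$, with $T(\e)^{1+\ell}=T_\star|\ln\e|$,
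$$\e^{-\zeta}\exp\big(\gamma T(\e)^{1+\ell}\big)\lesssim|S(T(\e))|.$$
\end{ass}

\subsection{Hadamard instability}

\begin{theo}\label{th:main}
Assumption {\rm\ref{ass:main}} implies that \eqref{system} is ill-posed near $\phi$.
\end{theo}

The proof passes through three conditions on the first-order jet of $A$ at $z_0$. In them, superscripts denote blocks, and $D$ is an invertible block which may be absent.

\smallskip
\noindent$({\rm C}_0)$ The matrix $M(s):=A(z_0)$ has a non-real eigenvalue.

\smallskip
\noindent$({\rm C}_{1/2})$ For some $\l_0\in\R$ and in some basis of $\C^N$,
$$A(z_0)-\l_0=\begin{pmatrix}0&J&0\\0&0&0\\0&0&D\end{pmatrix},\qquad\nabla_{x,\xi}A^{21}(z_0)=0,$$
and $M(s):=\begin{pmatrix}0&J\\ s\,\d_tA^{21}(z_0)&0\end{pmatrix}$ has a non-real eigenvalue for some $s\ge0$.

\smallskip
\noindent$({\rm C}_1)$ For some $\l_0\in\R$ and $v\in\R^d$, and in some basis of $\R^N$,
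$$A(z_0)-\l_0=\begin{pmatrix}0&0\\0&D\end{pmatrix},\qquad\d_{\xi_j}A^{11}(z_0)=v_j\Id\quad(1\le j\le d),$$
and $(\bar t\,\d_t+\bar x\cdot\nabla_x)A^{11}(z_0)$ has a non-real eigenvalue for some $\bar t\ge0$ and $\bar x\in\R^d$. In this case we put
$$c(s):=\bar x+(s-\bar t)v,\qquad M(s):=\big(s\,\d_t+c(s)\cdot\nabla_x\big)A^{11}(z_0).$$

\smallskip
In each case $M$ is affine in $s$, and has a non-real eigenvalue for some $s\ge0$. The imaginary parts of its eigenvalues are symmetric about $0$, because $M$ is real in the first and third cases, and similar to $-M$ in the second.

\begin{theo}\label{th:jet}
Each of $({\rm C}_0)$, $({\rm C}_{1/2})$, $({\rm C}_1)$ implies that \eqref{system} is ill-posed near $\phi$.
\end{theo}

\subsection{Comments on Assumption \ref{ass:main}}

We check that Assumption \ref{ass:main} follows from \cite[Assumption 2.1]{LNT}, so that Theorem \ref{th:main} contains \cite[Theorem 2.2]{LNT}. The assumption in \cite{LNT} bears on a domain
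$$t_\star(\e,x,\xi)\le t\le T(\e),\qquad|x|\le\delta,\qquad|\xi-\xi_0|\le\delta\e^\zeta,$$
where $t_\star\ge0$ is smooth and vanishes at $(x,\xi)=(0,\xi_0)$. It has three parts.

First, $A_\star$ is block diagonal on this domain, each block being of the form
$$\e^{1-h}X\qquad\text{or}\qquad\begin{pmatrix}0&X\\ \e^{2(1-h)}Y&0\end{pmatrix},$$
with $X$, $Y$ and their $(x,\xi)$-derivatives bounded. The second form occurs only if $\ell=1/2$. The point $(0,0,\xi_0)$ lies in the domain and in the closure of its interior, so the zero blocks have zero derivatives there. For $\ell=1$, (i) is immediate. For $\ell=1/2$, put the lower halves of the blocks of the second form in the second group, and all other coordinates in the first. This gives (i).

Second, there is a lower bound for the flow applied to a unit vector, for $|x|<\delta$ and $\xi=\xi_0$. At $x=0$ it gives (ii), where $\gamma$ is the growth rate $\gamma^-(0,\xi_0)$ of \cite{LNT}. Positivity of this rate is implicit there, and is used in \cite[Section 3.3]{LNT}.

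Third, there is an upper bound for the flow on the whole domain. We do not use it.

\subsection{On the proof of Theorem \ref{th:main}}

We never transform the unknown. We pair $u-\phi$ with a test function that almost solves the transposed linearized equation and is negligible at a later time. Under \eqref{stab}, the pairing at $t=0$ is then quadratically small. This is absurd when the perturbation of the datum is the test function itself.

The test function is a plane wave of wavelength about $\e$, times an amplitude of width $\e^{3/5}$. Over such a packet the symbol varies by $O(\e^{2/5})$. A Jordan block amplifies this variation by $\e^{-1/3}$ at most, except in one block, where the vanishing derivatives in $({\rm C}_{1/2})$ compensate. The case $({\rm C}_1)$ is similar. The amplitude thus solves an ordinary differential equation up to a differential operator of size about $\e^{1/15}$, which a finite Neumann series removes. Differential operators do not enlarge supports, so there are no truncation errors.

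\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Section \ref{sec:ode} contains a lemma on ordinary differential equations. Section \ref{sec:jet} reduces Theorem \ref{th:main} to Theorem \ref{th:jet}, which is proved in Sections \ref{sec:scale} to \ref{sec:end}.

\subsection{The flow of a matrix pencil}\label{sec:ode}

Let $M(s)=M_0+sM_1$, $s\ge0$, be square matrices. Suppose that the largest and smallest imaginary parts of the eigenvalues of $M(s)$ are $g(s)$ and $-g(s)$, and put $G(s)=\int_0^sg$. Define $S_L$ by
$$\d_sS_L(\tau;s)+iLM(s)S_L(\tau;s)=0,\qquad S_L(\tau;\tau)=\Id .$$

\begin{lem}\label{lem:ode}
{\rm(a)} For every $b>0$, uniformly in $\tau,s\in[0,b]$ as $L\to+\infty$,
$$|S_L(\tau;s)|\le\exp\big(L|G(s)-G(\tau)|+o(L)\big).$$
This remains true if $M$ is replaced in the equation by continuous matrices $M_L$ which converge uniformly to $M$ on $[0,b]$.

{\rm(b)} If $g\not\equiv0$, there is $b$ such that $G(b)>0$ and
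$$|S_L(0;b)|\ge\exp\big(LG(b)-o(L)\big).$$
\end{lem}

\begin{proof}
(a) Fix $\eta>0$ and $s_0\in[0,b]$. Choose a basis in which $M(s_0)$ is triangular with very small off-diagonal entries, and declare it orthonormal. By continuity,
$$|\re\langle-iM_L(s)u,u\rangle|\le(g(s)+\eta)|u|^2$$
for $s$ near $s_0$ and $L$ large. Cover $[0,b]$ by finitely many such intervals and integrate on each. The changes of norm cost a factor $C_\eta$ independent of $L$. Hence $|S_L(\tau;s)|\le C_\eta\exp(L|G(s)-G(\tau)|+\eta bL)$, and $\eta$ is arbitrary.

(b) We use a Lyapunov form, as in the theory of exponential dichotomies \cite{Co}. Let $\sigma=\sup\{s:G(s)=0\}<\infty$. For small $s-\sigma>0$, the eigenvalues of $M(s)$ are convergent series in a fractional power of $s-\sigma$ (Puiseux's theorem, \cite[Chapter II, \S1]{K}). So are their imaginary parts. On some interval $(\sigma,b]$, any two of these imaginary parts are therefore everywhere equal or nowhere equal. In particular $g$ is smooth there. Also $G(b)>0$.

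Fix $s'\in(\sigma,b)$. For small $\eta>0$ and $s\in[s',b]$, every eigenvalue of
$$Z(s):=-iM(s)-g(s)+\eta$$
has real part either equal to $\eta$ or less than $-\eta$. No two of these real parts add up to zero, so the linear map $H\mapsto Z^*H+HZ$ is invertible. Let $H(s)$ be the solution of $Z^*H+HZ=\Id$. It is smooth and Hermitian.

Let $u_0$ be a unit eigenvector of $Z(s')$ whose eigenvalue has real part $\eta$. Then $\langle H(s')u_0,u_0\rangle=1/(2\eta)$. If $u'=LZu$ and $u(s')=u_0$, then
$$\frac{d}{ds}\langle Hu,u\rangle=L|u|^2+\langle H'u,u\rangle\ge0$$
for large $L$. So $|u(b)|\ge c_0>0$, with $c_0$ independent of $L$. This gives
$$|S_L(s';b)|\ge c_0\exp\big(L(G(b)-G(s')-\eta b)\big).$$
Since $S_L(s';b)=S_L(0;b)S_L(s';0)$, part (a) yields
$$\liminf_{L\to\infty}L^{-1}\ln|S_L(0;b)|\ge G(b)-2G(s')-\eta b .$$
Let $\eta\to0$, then $s'\to\sigma$.
\end{proof}

\subsection{From the symbolic flow to the jet of the symbol}\label{sec:jet}

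\begin{prop}\label{prop:jet}
Assumption {\rm\ref{ass:main}} implies $({\rm C}_\ell)$.
\end{prop}

\begin{proof}
At $t=0$ we have $A_\star=\tilde A(0,x_0+\e^{1-h}x,\xi)$. Letting $\e\to0$ in (i), we find that at $z_0$,
\begin{equation}\label{vanish}
\begin{aligned}
&\tilde A=0,\quad\nabla_\xi\tilde A=0&&\text{if }\ell=1,\\
&\tilde A=\begin{pmatrix}0&J\\0&0\end{pmatrix},\quad\nabla_{x,\xi}\tilde A^{21}=0&&\text{if }\ell=1/2,
\end{aligned}
\end{equation}
for some matrix $J$.

Put $L=T(\e)^{1+\ell}$ and $\rho=\e^hT(\e)$, so that $L\to\infty$ and $\rho\to0$. The function $\Sigma(s)=S(sT(\e))$ solves, for $0\le s\le1$,
$$\d_s\Sigma+iL\rho^{-\ell}\tilde A(z_\e(s))\Sigma=0,\qquad z_\e(s)=z_0+\rho s\,(1,q,q')+o(\rho).$$
The expansion of $z_\e$ follows from \eqref{bichar} for either value of $\kappa$, with $q,q'\in\R^d$ independent of $\e$.

Let $\Delta=\diag(\Id,\rho^{1/2}\Id)$ if $\ell=1/2$, and $\Delta=\Id$ otherwise. By \eqref{vanish} and Taylor's formula, $\rho^{-\ell}\Delta^{-1}\tilde A(z_\e(s))\Delta$ converges uniformly to
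$$\tilde M(s)=\tilde A(z_0),\qquad\begin{pmatrix}0&J\\ s\,\d_t\tilde A^{21}(z_0)&0\end{pmatrix},\qquad s\,(\d_t+q\cdot\nabla_x)\tilde A(z_0),$$
for $\ell=0$, $1/2$, $1$ respectively. If $\tilde M(s)$ had a real spectrum for all $s\ge0$, Lemma \ref{lem:ode}(a) with $g=0$ would give
$$|S(T(\e))|\le|\Delta|\,|\Delta^{-1}|\,e^{o(L)}\le\e^{-\zeta}e^{o(L)},$$
contradicting (ii). So some $\tilde M(s)$ has a non-real eigenvalue.

It remains to return to $A$. After a constant change of basis we may assume $Q(z_0)=\Id$. Let $\l_0=\mu(z_0)$. From $A=\mu+Q^{-1}\tilde AQ$ we get, for any first-order derivative $\d$,
$$A=\l_0+\tilde A,\qquad\d A=\d\mu+\d\tilde A+[\tilde A,\d Q]\qquad\text{at }z_0 .$$
If $\ell=0$, this gives $({\rm C}_0)$. If $\ell=1/2$, the block $21$ of the commutator vanishes by \eqref{vanish}. Thus $\d A^{21}=\d\tilde A^{21}$, and $({\rm C}_{1/2})$ holds with $D$ absent.

If $\ell=1$, the commutator vanishes. Then $A(z_0)=\l_0$ and $\d_{\xi_j}A(z_0)=\d_{\xi_j}\mu(z_0)$ are real scalars, and $(\d_t+q\cdot\nabla_x)A(z_0)$ differs from $\tilde M(1)$ by a real scalar. These facts give $({\rm C}_1)$ in any basis, with $D$ absent and $(\bar t,\bar x)=(1,q)$.
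\end{proof}

From now on we assume only $({\rm C}_\ell)$. We let $G$, $S_L$ and $b$ be given by Lemma \ref{lem:ode} for the pencil $M$ of that condition. The parameters $\e$ and $L$ are chosen afresh.

\subsection{The transposed equation}\label{sec:scale}

The linearization of \eqref{system} at $\phi$ is
$$\cL w=\d_tw+\sum_jA_j^\phi\d_{x_j}w+Bw,$$
where $Bw=\sum_j(\d_uA_j\cdot w)\d_{x_j}\phi-\d_uF\cdot w$, evaluated at $(t,x,\phi)$. On row vectors $\psi$, define
$$\cL^\sharp\psi=\d_t\psi+\sum_j(\d_{x_j}\psi)A_j^\phi+\psi B^\sharp,\qquad B^\sharp=\sum_j\d_{x_j}A_j^\phi-B .$$
Then
\begin{equation}\label{green}
\d_t(\psi w)+\sum_j\d_{x_j}(\psi A_j^\phi w)=\psi\,\cL w+(\cL^\sharp\psi)\,w .
\end{equation}

We work in the basis of $({\rm C}_\ell)$. Set $\l_0=0$ if $\ell=0$, and set $v=0$, $c(s)=0$ if $\ell\ne1$. Define diagonal matrices, scalar on each block, by $\Lambda=\Lambda'=\Id$ if $\ell=0$, and
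$$\begin{aligned}
\Lambda&=\diag(1,\e^{1/3},\e^{1/3}),&\quad\Lambda'&=\diag(\e^{-1/3},\e^{-2/3},\e^{-1/3})&&\text{if }\ell=1/2,\\
\Lambda&=\diag(1,\e^{1/3}),&\Lambda'&=\diag(\e^{-1/2},\e^{-1/3})&&\text{if }\ell=1.
\end{aligned}$$
For $L\ge1$, we look for $\psi$ in the form
\begin{equation}\label{ansatz}
\begin{gathered}
\psi(t,x)=e^{-iL(\xi_0\cdot x-\l_0t)/\e}\,a(s,y)\Lambda',\\
t=\e^hs,\qquad x=x_0+\e^hc(s)+\e^{3/5}y,
\end{gathered}
\end{equation}
with $0\le s\le b$ and $a$ supported in $|y|\le1$. Since $c'=v$, the chain rule gives
\begin{equation}\label{conj}
\cL^\sharp\psi=\e^{-1}e^{-iL(\xi_0\cdot x-\l_0t)/\e}\,(\cP a)\Lambda^{-1},
\end{equation}
where
$$\begin{aligned}
\cP a={}&\e^{1-h}(\d_sa)\Lambda'\Lambda-iL\,a\,\Lambda'\big(A(t,x,\xi_0)-\l_0\big)\Lambda\\
&+\e^{2/5}\sum_j(\d_{y_j}a)\Lambda'(A_j^\phi-v_j)\Lambda+\e\,a\,\Lambda'B^\sharp\Lambda .
\end{aligned}$$
Write $a=(a',a'')$, where $a''$ corresponds to the block $D$, and let
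$$\cP_0a=\big(\d_sa'-iL\,a'M(s),\ -iL\,a''D\big).$$

\begin{lem}\label{lem:scale}
We have $\cP=\cP_0+\e^{1/15}LR$, where $R$ is a first-order differential operator in $(s,y)$. The coefficients of $R$ and each of their derivatives are bounded on $[0,b]\times\{|y|\le1\}$, uniformly for small $\e$ and $L\ge1$.
\end{lem}

\begin{proof}
All $O(\cdot)$ below hold with all derivatives in $(s,y)$. The map $X\mapsto\Lambda'X\Lambda$ is the identity if $\ell=0$. Otherwise it multiplies the blocks of $X$ by the weights
$$\begin{pmatrix}\e^{-1/3}&1&1\\ \e^{-2/3}&\e^{-1/3}&\e^{-1/3}\\ \e^{-1/3}&1&1\end{pmatrix}\quad(\ell=1/2),\qquad\begin{pmatrix}\e^{-1/2}&\e^{-1/6}\\ \e^{-1/3}&1\end{pmatrix}\quad(\ell=1).$$
So $\e^{1-h}\Lambda'\Lambda$ is the identity on $a'$ and is $O(\e^{1/3})$ on $a''$, and $\e\Lambda'B^\sharp\Lambda=O(\e^{1/3})$. The non-zero blocks of $A(z_0)-\l_0$ all have weight $1$, and they are the corresponding blocks of $\diag(M,D)$.

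Since $t$ and $x-x_0$ are $O(\e^{1/2})$, the matrices $A(t,x,\xi_0)-A(z_0)$ and $\e^{2/5}(A_j^\phi-v_j)$ are $O(\e^{2/5})$. They contribute $O(\e^{1/15})$ to every block of weight at most $\e^{-1/3}$. One block remains in each of the two transition cases. For these, note that $A_j^\phi=\d_{\xi_j}A$.

If $\ell=1/2$, then $t=\e^{2/3}s$ and $x-x_0=\e^{3/5}y$. As $A^{21}$ and $\nabla_{x,\xi}A^{21}$ vanish at $z_0$,
$$A^{21}(t,x,\xi_0)=\e^{2/3}s\,\d_tA^{21}(z_0)+O(\e^{6/5}),\qquad\e^{2/5}(A_j^\phi)^{21}=O(\e).$$
With the weight $\e^{-2/3}$, we get the lower left block of $M(s)$ and errors $O(\e^{1/3})$.

If $\ell=1$, then by $({\rm C}_1)$,
$$A^{11}(t,x,\xi_0)-\l_0=\e^{1/2}M(s)+O(\e^{3/5}),\qquad\e^{2/5}\big((A_j^\phi)^{11}-v_j\big)=O(\e^{9/10}).$$
With the weight $\e^{-1/2}$, we get $M(s)$ and errors $O(\e^{1/10})$.
\end{proof}

\subsection{The wave packet}\label{sec:packet}

\begin{prop}\label{prop:packet}
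Let $k,n\ge1$ be integers and $t_\e=\e^hb$. For small $\e$ there is a smooth, real row vector $\psi$ on $[0,t_\e]\times\R^d$, supported in $|x-x_0|\le C\e^{1/2}$, such that
\begin{gather}
\|\psi\|_{L^\infty}\le\e^{-1},\qquad\|\psi(0)\|_{C^k}\le\e^{-k-1},\qquad\|\psi(0)\|_{L^2}^2\ge\e^d,\label{size}\\
\|\psi(t_\e)\|_{L^\infty}+\|\cL^\sharp\psi\|_{L^\infty}\le\e^n.\label{small}
\end{gather}
\end{prop}

\begin{proof}
Choose $L=(n+1)|\ln\e|/G(b)$. Then $e^{-LG(b)}=\e^{n+1}$ and $e^{o(L)}=\e^{-o(1)}$.

Let $\cX$ be the space of $\e$-dependent families of smooth row vectors $a$ on $[0,b]\times\R^d$, supported in $|y|\le1$, such that for each multi-index $\beta$,
$$|\d^\beta_{s,y}a(s,y)|\le\exp\big(-LG(s)+o(L)\big)\qquad\text{uniformly in }(s,y).$$
By Lemma \ref{lem:scale}, the operator $LR$ maps $\cX$ to $\cX$.

Since $\d_sS_L(s;\tau)=iL\,S_L(s;\tau)M(s)$, a right inverse of $\cP_0$ is
$$\cI f=\Big(-\int_s^bf'(\tau,y)S_L(s;\tau)\,d\tau,\ \ \frac iL\,f''D^{-1}\Big),\qquad f=(f',f'').$$
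It also maps $\cX$ to $\cX$. Indeed, for $f\in\cX$, Lemma \ref{lem:ode}(a) bounds the integrand by
$$\exp\big(-LG(\tau)+L(G(\tau)-G(s))+o(L)\big)=\exp\big(-LG(s)+o(L)\big).$$
Derivatives in $y$ commute with $\cI$. Derivatives in $s$ are read from the equation $\cP_0\cI f=f$, and cost only powers of $L$.

Fix a non-zero $\theta\in C_c^\infty(\{|y|<1\})$, and a unit row vector $\vec e$, depending on $L$, with $|\vec e\,S_L(0;b)|=|S_L(0;b)|$. Let
$$a_0=\Big(\theta(y)\,\frac{\vec e\,S_L(s;b)}{|S_L(0;b)|},\ 0\Big).$$
Then $\cP_0a_0=0$ and $|a_0(0,y)|=|\theta(y)|$. Parts (a) and (b) of Lemma \ref{lem:ode} together show that $a_0\in\cX$. With $r=15(n+2)$, put
$$a=\sum_{0\le j<r}\big(-\e^{1/15}L\,\cI R\big)^ja_0\in\cX .$$
The sum telescopes under $\cP$:
$$\cP a=\e^{1/15}LR\,\big(-\e^{1/15}L\,\cI R\big)^{r-1}a_0\in\e^{n+2}\cX .$$
Moreover $a-a_0\in\e^{1/15}\cX$, so $\|a(0)\|_{L^2}\to\|\theta\|_{L^2}>0$.

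Define $\psi$ by \eqref{ansatz}. The diagonal entries of $\Lambda'$ lie in $[1,\e^{-2/3}]$, and each $x$-derivative costs at most $\e^{-1-o(1)}$. Hence
$$|\psi|\le\e^{-2/3-o(1)},\qquad\|\psi(0)\|_{C^k}\le\e^{-k-2/3-o(1)},\qquad\|\psi(0)\|^2_{L^2}\ge c_0\,\e^{3d/5}.$$
By the choice of $L$, and by \eqref{conj} with $|\Lambda^{-1}|\le\e^{-1/3}$,
$$|\psi(t_\e)|\le\e^{n+1/3-o(1)},\qquad|\cL^\sharp\psi|\le\e^{n+2/3-o(1)}.$$
Returning to the canonical basis changes these bounds only by constants. In that basis $\cL^\sharp$ has real coefficients. We may thus replace $\psi$ by its real or its imaginary part, whichever has the larger $L^2$ norm at $t=0$. For small $\e$, this gives \eqref{size} and \eqref{small}.
\end{proof}

\subsection{Conclusion}\label{sec:end}

Suppose that for some $m,\a,T,\delta$ as in Definition \ref{def:ill}, all data near $\phi(0)$ in $H^m(U)$ generate solutions satisfying \eqref{stab}. Fix an integer $k\ge\max(m,1)$. Since $\a>1/2$, we can fix an integer $K$ with
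\begin{equation}\label{K}
2\a(K-k-1)>K+d+1 .
\end{equation}
Let $\psi$ be given by Proposition \ref{prop:packet} with $n=K+d$. For small $\e$, it is compactly supported in $[0,T]\times B(x_0,\delta)$. The datum
$$u_0=\phi(0)+\e^K\psi(0)^{\sf T}$$
satisfies $\|u_0-\phi(0)\|_{H^m(U)}\le C\e^{K-k-1}\to0$. So it generates a solution $u$, and $w=u-\phi$ satisfies
$$E:=\sup_{0\le t\le T}\|w(t)\|_{W^{1,\infty}(B(x_0,\delta))}\le C\e^{\a(K-k-1)}\to0 .$$

By \eqref{system}, $\d_tu$ is bounded, so $w$ is Lipschitz in $(t,x)$ near the support of $\psi$. Subtracting the equations for $u$ and $\phi$ and using Taylor's formula, we get, almost everywhere on that support,
$$|\cL w|\le C|w|\big(|w|+|\nabla_xw|\big)\le CE^2 .$$
Now integrate \eqref{green} over $[0,t_\e]\times\R^d$ and use \eqref{size} and \eqref{small}:
$$\begin{aligned}
\e^{K+d}\le\int\psi(0)w(0)\,dx&=\int\psi(t_\e)w(t_\e)\,dx-\iint\big(\psi\,\cL w+(\cL^\sharp\psi)w\big)\,dx\,dt\\
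&\le C\big(\e^{K+d}E+\e^{-1}E^2\big).
\end{aligned}$$
By \eqref{K}, the right-hand side is $o(\e^{K+d})$. This contradiction proves Theorem \ref{th:jet}. With Proposition \ref{prop:jet}, it proves Theorem \ref{th:main}. \qed

\begin{rem}\label{rem:reg}
{\rm The construction applies the first-order operator $R$ only $r$ times, and \eqref{size} involves $k$ derivatives. It is therefore enough that the coefficients of $R$ be bounded in $C^{r+k}$, which holds if $\phi\in C^{r+k+2}$ near $(0,x_0)$. So $s_1>r+k+2+d/2$ suffices, and this threshold depends only on $m$, $\a$ and $d$.}
\end{rem}

\section{Proof of Theorems \ref{th:0} and \ref{th:1/2}: ellipticity and the Jordan block}

Theorem \ref{th:0} is the case $({\rm C}_0)$ of Theorem \ref{th:jet}. In proving Theorem \ref{th:1/2}, we may therefore assume that $A(0,x,\xi)$ has a real spectrum for all $x\in U$ and all $\xi$. We verify $({\rm C}_{1/2})$.

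The eigenvalue $\l_0$ is double. If it were semi-simple, all minors of size $N-1$ of $\l_0-A(z_0)$ would vanish, and so would $\d_tP(z_0,\l_0)$. Hence, in some real basis, $A(z_0)-\l_0$ has the form required in $({\rm C}_{1/2})$, with $J=1$. Differentiating the determinant gives, at $(z_0,\l_0)$,
$$\d_\l^2P=2\det(-D),\qquad\nabla_{t,x,\xi}P=-\det(-D)\,\nabla_{t,x,\xi}A^{21}.$$
The hypothesis thus reads $\d_tA^{21}(z_0)<0$, and $M(s)$ has the non-real eigenvalues $\pm i\,(s|\d_tA^{21}(z_0)|)^{1/2}$ for $s>0$.

It remains to show that $\nabla_{x,\xi}P(z_0,\l_0)=0$. Changing the sign of $P$ if necessary, assume $\d_\l^2P(z_0,\l_0)>0$. If the gradient were non-zero, move $(x,\xi)$ from $(x_0,\xi_0)$ by a small distance $\rho$ in its direction. For real $\l$ in a fixed neighborhood of $\l_0$, Taylor's formula would give
$$P(0,x,\xi,\l)\ge c_0\rho-C\rho|\l-\l_0|+c_0(\l-\l_0)^2>0 .$$
The two roots near $\l_0$ would then be non-real, which we have excluded. \qed

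\section{Proof of Theorem \ref{th:1}: the semi-simple transition}

We verify $({\rm C}_1)$. In some real basis, $A(z_0)-\l_0=\diag(0,D)$, with a first block of size two and $D$ invertible. Let $\l(\xi)$ be the double eigenvalue of $A(0,x_0,\xi)$ near $\l_0$, and $\Pi(\xi)$ its spectral projector. The projector is smooth, being a contour integral of the resolvent, and so is $\l=\frac12\operatorname{tr}(A\Pi)$, which is real. By semi-simplicity, $(A-\l)\Pi=\Pi(A-\l)=0$. Differentiating $(A-\l)\Pi=0$ at $\xi_0$ and multiplying on the left by $\Pi(\xi_0)$, we find
$$\d_{\xi_j}A^{11}(z_0)=\d_{\xi_j}\l(\xi_0)\Id .$$

Next, factoring $t$ out of the first two rows of the determinant gives
$$P(t,x_0,\xi_0,\l_0+t\nu)=t^2\det\big(\nu-\d_tA^{11}(z_0)\big)\det(-D)+O(t^3).$$
Comparing with the Taylor expansion of $P$ at $(z_0,\l_0)$, we see that the eigenvalues $\nu$ of $\d_tA^{11}(z_0)$ are the roots of
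$$\nu^2\,\d_\l^2P+2\nu\,\d^2_{t\l}P+\d_t^2P=0 .$$
By hypothesis these are not real. So $({\rm C}_1)$ holds with $(\bar t,\bar x)=(1,0)$, and Theorem \ref{th:jet} applies. \qed

\end{document}
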